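\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Overstable Braneworld Neutron Stars: Constraining Brane Tension with Radial Pulsations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial pulsations of neutron stars in the Randall--Sundrum model with vanishing dark pressure and a Schwarzschild exterior. Radii and tidal deformabilities have given $\lambda>2\times10^{37}\,\mathrm{dyne/cm^2}$ for the brane tension in this model. We derive the relativistic pulsation equations and find that a pulsating star must emit waves of dark radiation. Under two explicit conditions on the star, this emission amplifies the fundamental mode instead of damping it. We calculate the growth rate to first order in $1/\lambda$ and bound it from below analytically. For a published model of a canonical nucleonic star, viscosity can suppress the growth only if $\lambda>10^{45}\,\mathrm{dyne/cm^2}$. This improves the previous bound by more than seven orders of magnitude, and it excludes the tensions proposed to make the secondary of GW190814 a neutron star. The bound is proportional to the damping time of the mode, and it applies to this closure of the brane equations.
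\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) may be the low-energy limit of a theory with extra dimensions. In the second Randall--Sundrum model \cite{RS}, matter lives on a brane of tension $\lambda$ inside a five-dimensional bulk. Shiromizu et al.\ \cite{SMS} showed that the Einstein equations on the brane acquire two corrections. One is quadratic in the matter stress tensor. The other is a traceless projection of the bulk Weyl tensor, which Maartens \cite{Maartens} decomposed into an energy density, a flux and an anisotropic stress. The first two obey conservation equations like those of radiation. The anisotropic stress, or dark pressure, has no equation on the brane and must be prescribed.

A common prescription for stars is to set the dark pressure to zero and match to a Schwarzschild exterior. Germani and Maartens \cite{GM} introduced it for uniform stars. Lugones and Arba\~nil \cite{LA} applied it to realistic matter and found stars of arbitrarily large mass. They inferred radial stability from the turning points of the mass--radius curve, assuming that the low-mass branch is stable, and left the pulsation equations for future work. Murshid, Rahman and Kalam \cite{MRK} compared this model with GW170817 and pulsar data and obtained $\lambda>2\times10^{37}\,\mathrm{dyne/cm^2}$. They also found that tensions between this value and $10^{38}\,\mathrm{dyne/cm^2}$ allow a neutron star as heavy as the secondary of GW190814 \cite{GW190814}.

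Other prescriptions have also been tested. With no Weyl stress inside the star, Chakravarti et al.\ \cite{Chak} derived $\lambda>35.1\,\mathrm{GeV}^4$ from GW170817. This equals $7\times10^{39}\,\mathrm{dyne/cm^2}$, although they quote a smaller cgs value. A recent Bayesian study \cite{Santos}, with a Weyl density proportional to the matter density, has a posterior centred near $10^{43}\,\mathrm{dyne/cm^2}$. Its authors note that this mainly reflects their prior, and they list radial stability as an open problem.

All these tests look for a fractional change of order $\rho/\lambda$ in a quantity known to a few percent. Stability is far more sensitive. A spherical pulsation emits no gravitational waves, and viscosity can take years to damp it, so even a very weak driving force matters. The idea of comparing radiation-driven growth with viscous damping comes from the theory of rotating stars \cite{CFS}. Here we apply it to the dark radiation emitted by a nonrotating star.

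Section~\ref{sec:field} gives the equilibrium and Sec.~\ref{sec:puls} the pulsation equations. The growth rate is calculated in Sec.~\ref{sec:rate} and bounded in Sec.~\ref{sec:bound}. Section~\ref{sec:eos} describes the stellar model, Sec.~\ref{sec:results} gives the constraint and its limitations, and Sec.~\ref{sec:concl} concludes.

\section{Field equations on the brane}\label{sec:field}

With $G=c=1$, the field equations are \cite{SMS}
\begin{equation}
G_{\mu\nu}=8\pi T^{\rm eff}_{\mu\nu},\qquad
T^{\rm eff}_{\mu\nu}=T_{\mu\nu}+\frac6\lambda S_{\mu\nu}-\frac{\mathcal E_{\mu\nu}}{8\pi}.
\end{equation}
Here $S_{\mu\nu}$ is the quadratic term and $\mathcal E_{\mu\nu}$ the Weyl term. Both $T_{\mu\nu}$ and $T^{\rm eff}_{\mu\nu}$ are conserved. We take $\mathcal E_{\mu\nu}$ to have no anisotropic stress. Reference~\cite{MRK} imposes this on the equilibrium and on its static perturbations, and we keep it for time-dependent perturbations.

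The matter is a barotropic perfect fluid with $v^2=dP/d\rho>0$ piecewise smooth. It is polytropic near the surface $r=R$, where $\rho=P=0$. The effective density and pressure are \cite{GM}
\begin{equation}\label{eff}
\rho_e=\rho+\frac{\rho^2}{2\lambda}+u,\qquad
P_e=P+\frac{\rho(\rho+2P)}{2\lambda}+\frac u3,
\end{equation}
where $u=6\,\mathcal U/[(8\pi)^2\lambda]$ is the dark radiation density. Their trace contains only matter variables:
\begin{equation}\label{trace}
\rho_e-3P_e=\rho-3P-\rho(\rho+3P)/\lambda .
\end{equation}
We write $w=\rho+P$, $w_e=\rho_e+P_e$ and
\begin{equation}
ds^2=-N^2dt^2+a^2dr^2+r^2d\Omega^2,
\end{equation}
with $N=e^\Phi$ and $a^{-2}=1-2m/r$. In equilibrium
\begin{gather}
m'=4\pi r^2\rho_e,\qquad \Phi'=a^2(m+4\pi r^3P_e)/r^2,\nonumber\\
P'=-w\Phi',\qquad P_e'=-w_e\Phi',\label{tov}
\end{gather}
so that $(\ln Na)'=4\pi ra^2w_e$. Subscripts $c$ and $R$ denote central and surface values, and $M=m(R)$.

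The last two equations in (\ref{tov}) give $u'+4u\Phi'=-3w\rho'/\lambda$, and a Schwarzschild exterior requires $u(R)=0$. Define $h=\exp\int_0^P dP/w=N_R/N$. The baryon density is proportional to $n=w/h$, and $d\rho=h\,dn$. Therefore
\begin{equation}\label{u}
u=-\frac{3h^4}{\lambda}\int_0^n\frac{n\,dn}{h^2},\qquad
0\le -u\le\frac{3h^2w^2}{2\lambda}.
\end{equation}
This integral was evaluated for uniform density in \cite{GM} and for linear equations of state in \cite{LA}. It shows that the equilibrium $\rho_e$ and $P_e$ are functions of $h$ alone, with $dP_e/d\ln h=w_e$. We put $\sigma=d\rho_e/d\ln h$.

\section{Radial pulsations}\label{sec:puls}

Let all perturbations vary as $e^{-i\omega t}$, and let $\delta$ and $\Delta$ denote Eulerian and Lagrangian changes. For a matter displacement $\xi$, define
\begin{equation}
\zeta=\frac{r^2\xi}{N},\quad \theta=\frac{\Delta n}{n},\quad
y=\frac{\delta P}{w}=v^2\theta+\Phi'\xi .
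\end{equation}
The Weyl term has an independent density and flux. We describe them by functions $\chi$ and $\psi$, defined by
\begin{equation}\label{defs}
\delta m=-4\pi r^2(w_e\xi+\chi),\qquad
\delta P_e=w_ey+\frac{\psi}{N^4}.
\end{equation}
By the $tr$ Einstein equation, the total energy flux corresponds to $\partial_t(w_e\xi+\chi)$. Equation~(\ref{trace}) gives $\delta\rho_e=\sigma y+3\psi/N^4$.

Baryon conservation reads $\theta=-(r^2a\xi)'/(r^2a)-\delta a/a$, where $\delta a/a=a^2\delta m/r$. Hence
\begin{equation}\label{theta}
\theta=-N\zeta'/r^2+4\pi ra^2\chi .
\end{equation}
Radial momentum conservation for the matter and for the total stress gives
\begin{align}
\frac{\omega^2a^2}{N^2}\xi&=y'+\delta\Phi',\label{euler}\\
\frac{\omega^2a^2}{N^2}(w_e\xi+\chi)&=\delta P_e'+(\delta\rho_e+\delta P_e)\Phi'+w_e\delta\Phi' .\nonumber
\end{align}
We subtract $w_e$ times the first equation from the second and use $w_e'=-(\sigma+w_e)\Phi'$. The result is
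\begin{equation}\label{psi}
\psi'=\omega^2a^2N^2\chi .
\end{equation}
The $tt$ equation $\delta m'=4\pi r^2\delta\rho_e$, combined with (\ref{theta}), becomes
\begin{equation}\label{chi}
\frac{(r^2Na\chi)'}{r^2Na}+\frac{3\psi}{N^4}=D\theta ,
\end{equation}
where $D=w_e-v^2\sigma$. Calculating $\sigma$ from (\ref{trace}), we find
\begin{equation}\label{D}
D=\frac{3w^2}{\lambda}+\frac43u(1-3v^2).
\end{equation}
With $q=\sqrt3\,\omega$ and $\mu=r^2a/N^3$, Eqs.~(\ref{psi}) and (\ref{chi}) combine into
\begin{equation}\label{wave}
\Big(\frac{r^2\psi'}{Na}\Big)'+q^2\mu\psi=\omega^2r^2NaD\theta .
\end{equation}
This describes waves of local speed $1/\sqrt3$, driven by the compression of the matter. It also holds outside the star, where $D=0$.

To eliminate $\delta\Phi'$ from (\ref{euler}), we use the perturbed $rr$ equation and the background angular equation,
\begin{gather*}
\delta\Phi'=(2\Phi'+1/r)\,\delta a/a+4\pi ra^2\delta P_e,\\
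\Phi''+\Phi'^2-\Phi'a'/a+(\Phi'-a'/a)/r=8\pi a^2P_e .
\end{gather*}
We also use $\xi'=(\Phi'-2/r)\xi-\theta+4\pi ra^2\chi$, which is (\ref{theta}). With $Z=N^2a\,\Delta P=N^2awv^2\theta$, collecting terms gives
\begin{equation*}
y'+\delta\Phi'=\frac{Z'}{N^2aw}-\mathcal Q\xi
+4\pi a^2\Big[\frac{r\psi}{N^4}-(1+r\Phi')\chi\Big],
\end{equation*}
where $\mathcal Q=\Phi'^2+a^2(4m/r^3+8\pi P_e)$. The matter equations are thus
\begin{align}
\zeta'&=-Z/\Pi+4\pi r^3a^2\chi/N,\label{m1}\\
Z'&=(Q+\omega^2W)\zeta\nonumber\\
&\quad-4\pi N^2a^3w\big[r\psi/N^4-(1+r\Phi')\chi\big],\label{m2}
\end{align}
with
\begin{equation*}
\Pi=\frac{N^3awv^2}{r^2},\quad Q=\frac{N^3aw\mathcal Q}{r^2},\quad W=\frac{Na^3w}{r^2}.
\end{equation*}

Equations (\ref{psi}), (\ref{chi}), (\ref{m1}) and (\ref{m2}) are exact in $\lambda$. We require regularity at the centre, $Z(R)=0$, and continuity of $\psi$ and $\chi$ at $R$. At infinity $\psi$ is outgoing. For ${\rm Im}\,\omega>0$ this just means that $\psi$ decays exponentially with $r$. When $\psi=\chi=0$, Eqs.~(\ref{m1}) and (\ref{m2}) have the form of Chandrasekhar's Sturm--Liouville problem \cite{Chandra}, and they reduce to it as $\lambda\to\infty$.

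\section{Growth rate of the fundamental mode}\label{sec:rate}

Fix the equation of state (EoS) and the central density, and suppose that the star is radially stable in GR. Let $(\zeta_0,Z_0)$ be the fundamental solution of (\ref{m1}) and (\ref{m2}) with $\psi=\chi=0$. Its frequency $\omega_0$ is positive for large $\lambda$, and the eigenvalue is simple.

We may take $\zeta_0>0$ on $(0,R]$. Since $Q>0$, we have $Z_0'>0$. Together with $Z_0(R)=0$, this gives
\begin{equation}\label{signs}
\theta_0<0,\qquad \zeta_0'>0\qquad(0<r<R).
\end{equation}
Define $\alpha=4\pi ra^2w\xi_0$, and define $\varphi$ by $\varphi(R)=0$ and
\begin{equation}\label{phi}
\varphi'=4\pi a^2\big[r\Delta P_0-(1+r\Phi')w\xi_0\big]\le-4\pi a^2w\xi_0 .
\end{equation}
Both $\alpha$ and $\varphi$ are positive inside the star.

Integrating $(Z\zeta_0-Z_0\zeta)'$ over the star and using (\ref{m1}) and (\ref{m2}), we get
\begin{equation*}
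(\omega^2-\omega_0^2)\!\int_0^R\! W\zeta\zeta_0\,dr
=\int_0^R\! r^2Na\Big(\frac{\alpha\psi}{N^4}+\varphi'\chi\Big)dr .
\end{equation*}
We integrate the last term by parts with (\ref{chi}). The right side becomes $K\ell_\omega[\theta]$, where $K=\int_0^RW\zeta_0^2\,dr$ and
\begin{equation}\label{ell}
\ell_\omega[\theta]=\frac1K\int_0^R\big[\mu(\alpha+3\varphi)\psi-r^2Na\varphi D\theta\big]dr .
\end{equation}

Here $\psi$ is the outgoing solution of (\ref{wave}). To construct it, put $\varrho=r/N$ and $dr_*=a\,dr/N$, and let a subscript $*$ on a function denote $d/dr_*$. The homogeneous equation is $(\varrho^2\psi_*)_*+q^2\varrho^2\psi=0$. Let $f$ be its regular solution with $f(0)=1$, and let $g$ be its outgoing solution. For real $q>0$ we can write, as $r\to\infty$,
\begin{equation*}
\varrho f\sim\mathcal A\sin(qr_*+\vartheta),\qquad \varrho g\sim e^{i(qr_*+\vartheta)} .
\end{equation*}
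Then $f=\mathcal A\,{\rm Im}\,g$ and $\varrho^2(f_*g-fg_*)=q\mathcal A$, so
\begin{gather}
\psi(r)=-\omega^2\int_0^R\mathcal G(r,s)\,s^2NaD\theta\,ds,\nonumber\\
\mathcal G=\frac{f(r_<)g(r_>)}{q\mathcal A},\qquad
{\rm Im}\,\mathcal G=q\mathcal Tf(r)f(s),\label{green}
\end{gather}
with $\mathcal T=(q\mathcal A)^{-2}$. The kernel $\mathcal G$ continues analytically to a complex neighbourhood of $\omega_0$.

We now show that the coupled system has a mode near $\omega_0$. A bounded $\theta$ produces, through (\ref{green}), bounded $\psi$ and $\chi/r$ of order $1/\lambda$. Inserting them in (\ref{m1}) and (\ref{m2}) gives a forced Sturm--Liouville problem. The forcing of $Z'$ is $O(r)$ at the centre and $O(w)$ at the surface. Variation of parameters then gives $Z=O(P)$, so the resulting compression is again bounded.

The only singularity of this response near $\omega_0$ is a simple pole, whose residue is fixed by (\ref{ell}). The coupled problem is therefore
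\begin{equation*}
\theta=\frac{\ell_\omega[\theta]}{\omega^2-\omega_0^2}\,\theta_0+\mathcal R_\omega\theta ,
\end{equation*}
where $\ell_\omega$ and $\mathcal R_\omega$ are analytic in $\omega$ and have norm $O(1/\lambda)$ on bounded functions. The estimates are uniform, because the background depends smoothly on $1/\lambda$ when $h$ is the radial coordinate. A mode exists when
\begin{equation*}
\omega^2-\omega_0^2=\ell_\omega\big[(1-\mathcal R_\omega)^{-1}\theta_0\big].
\end{equation*}
By Rouch\'e's theorem, this equation has exactly one root near $\omega_0$ for large $\lambda$. The root obeys $\omega^2-\omega_0^2=\ell_{\omega_0}[\theta_0]+O(\lambda^{-2})$.

The second term of (\ref{ell}) is real for $\theta=\theta_0$. Taking the imaginary part with (\ref{green}), we obtain ${\rm Im}\,\omega=\gamma+O(\lambda^{-2})$, where
\begin{equation}\label{gamma}
\gamma=\frac{\sqrt3}{2}\,\omega_0^2\,\mathcal T\,\frac{AB}{K},
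\end{equation}
\begin{equation*}
A=\int_0^R\!\mu(\alpha+3\varphi)f\,dr,\quad
B=\int_0^R\! r^2NaD|\theta_0|f\,dr .
\end{equation*}
The factor $1/\lambda$ is contained in $D$. From now on, all other quantities are evaluated for the GR star.

The sign of $\gamma$ is fixed by two conditions:
\begin{align}
&h^2(1-3v^2)\le 5/4\quad\text{throughout the star},\label{C1}\\
&x\equiv\sqrt3\,\omega_0R/N_c^{3/2}<\pi .\label{C2}
\end{align}
By (\ref{u}) and (\ref{D}), the first condition implies $D\ge w^2/2\lambda$.

To use the second, note that $Na$ increases to $1$ at the surface. Also $m\ge4\pi r^3\rho/3$, because $\rho$ decreases outwards. Hence
\begin{equation*}
\big[\ln(a/N^3)\big]'=a^2\big(4\pi r\rho-4m/r^2-12\pi rP\big)<0 .
\end{equation*}
Put $k=x/R$. The function $\eta=-r^2f'/(Naf)$ then satisfies
\begin{equation*}
0\le\eta'=q^2\mu+Na\,\eta^2/r^2\le k^2r^2+\eta^2/r^2 .
\end{equation*}
Equality in the last step is the Riccati equation of $j_0(kr)=\sin(kr)/kr$. By comparison,
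\begin{equation}\label{f}
f'\le0,\qquad f(r)\ge j_0(kr)>0\qquad(r\le R).
\end{equation}
The integrands of $A$ and $B$ are therefore positive, and $\gamma>0$. \emph{Every inviscid star that is stable in GR and satisfies (\ref{C1}) and (\ref{C2}) is overstable on the brane for all sufficiently large finite $\lambda$.} A turning-point argument cannot detect this instability, because it occurs at nonzero frequency.

The weak-field limit gives a check. For a homologous mode, $\xi=\epsilon r$, Eq.~(\ref{gamma}) reduces to $\gamma=3\sqrt3\,\omega_0^2J$, with $J=\int\rho^2dV/\lambda$. In flat space, conservation and (\ref{trace}) imply that $p=P_e-P$ obeys $3\ddot p-\nabla^2p=\partial_t^2\rho^2/\lambda$. The leading time-odd part of the retarded solution is the uniform pressure $-\sqrt3\,\dddot J/4\pi$. Uniform radiation causes a tidal acceleration $-8\pi p\,r$, and $\delta J=-3J\epsilon$. Thus $\ddot\epsilon+\omega_0^2\epsilon=-6\sqrt3J\dddot\epsilon$, which has the same growth rate.

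The emission cannot be avoided by keeping the exterior exactly Schwarzschild. If $\psi$ and $\chi$ both vanished at $R$, multiplying (\ref{wave}) by $f$ and integrating would give $B=0$ at leading order. This parallels the obstruction found for collapse in \cite{BGM}.

The sign of $\gamma$ also does not depend on how the waves propagate outside. Any absorbing boundary condition $R^2\psi'=b\psi$, with ${\rm Im}\,b>0$, only replaces $q\mathcal T$ in (\ref{green}) by ${\rm Im}\,b/|R^2f'(R)-bf(R)|^2>0$.

\section{Lower bound on the growth rate}\label{sec:bound}

We now bound (\ref{gamma}) by global properties of the star, assuming (\ref{C1}) and (\ref{C2}). Let $\bar\rho=3M/4\pi R^3$, and let
\begin{equation*}
\beta=\frac{\min(\xi_0/r)}{\max(\xi_0/r)},\qquad
F(x)=\frac{3(\sin x-x\cos x)}{x^3}.
\end{equation*}
A homologous mode has $\beta=1$. The function $F(kr)$ is the average of $j_0$ over a Euclidean ball of radius $r$. Both $j_0$ and $F$ decrease on $[0,\pi]$.

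Put $I=\int_0^Rr^3a^3N^{-3}w\xi_0\,dr$. Then $K\le N_R^2\max(\xi_0/r)\,I$. By (\ref{f}), the $\alpha$ term of $A$ is at least $4\pi j_0(x)I$. Since $a/N^3$ decreases, $3\int_0^r\mu f\,ds\ge r^3aN^{-3}F(x)$. Integrating the $\varphi$ term by parts and using (\ref{phi}), we see that it is at least $4\pi F(x)I$. Thus
\begin{equation}\label{AK}
\frac AK\ge\frac{4\pi[j_0(x)+F(x)]}{N_R^2\max(\xi_0/r)} .
\end{equation}

Next, $r^2|\theta_0|=N\zeta_0'$ gives $B\ge(N_c^2/2\lambda)\int_0^R\rho^2j_0(kr)\zeta_0'\,dr$. The weight $\rho^2j_0$ decreases to zero, and $\zeta_0\ge r^3\min(\xi_0/r)/N_R$. Integrating by parts, we may therefore replace $\zeta_0$ by this lower bound. For averages over the Euclidean ball, the Chebyshev and Schwarz inequalities give $\langle\rho^2j_0\rangle\ge\bar\rho^2F(x)$. Hence
\begin{equation}\label{B}
B\ge\frac{N_c^2}{2\lambda N_R}\,\bar\rho^2R^3F(x)\min(\xi_0/r).
\end{equation}

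To bound $\mathcal T$, we use Buchdahl's result that $N'/(ra)$ is nonincreasing when $\rho$ is \cite{Buchdahl}. It implies $N-N_c\ge rN'/2a$, and so
\begin{equation*}
r\Phi'\le 2(N-N_c)/N^2\le 1/(2N_c).
\end{equation*}
Assume $N_c\ge1/2$. Then $\varrho_*=(1-r\Phi')/a$ lies in $[0,1]$. The derivative of $f^2+f_*^2/q^2$ is $-4\varrho_*f_*^2/(\varrho q^2)\le0$, so this quantity is at most $1$ at the surface.

Outside the star, $Y=\varrho f$ satisfies $Y_{**}+(q^2-V)Y=0$. The potential $V=2M/r^3-3M^2/r^4$ is positive and decreasing. Assume also that $z\equiv3\omega_0^2R^2>2M/R$, so that $q^2>V$. Then $Y^2+Y_*^2/(q^2-V)$ decreases outwards to $\mathcal A^2$. At the surface the two terms of $Y_*=\varrho_*f+\varrho f_*$ have opposite signs, so $Y_*^2\le f^2+\varrho^2f_*^2$. It follows that $(q^2-V)\mathcal A^2\le1+q^2\varrho^2$ at $r=R$, and hence
\begin{equation}\label{T}
z\mathcal T\ge\frac{z-2M/R}{1+z/N_R^2}.
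\end{equation}

Combining (\ref{gamma}) with (\ref{AK})--(\ref{T}), we arrive at
\begin{multline}\label{lower}
\gamma\ge\frac{\sqrt3}{4}\,\beta\,\frac{M}{R^2}\,\frac{\bar\rho}{\lambda}\,\frac{N_c^2}{N_R^3}\,
\frac{z-2M/R}{1+z/N_R^2}\\
\times F(x)\big[j_0(x)+F(x)\big].
\end{multline}

The right side increases with $N_c$, so a lower bound on $N_c$ is enough. Define $R_0$ by $M=4\pi\rho_cR_0^3/3$, suppose that $R_0>2M$, and put $N_0=(1-2M/R_0)^{1/2}$. The mass function obeys $m\le M\min(r^3/R_0^3,1)$, which bounds $a$ from above. The definition of $h$ gives $P_c\le\rho_c(h_c-1)$. Buchdahl's monotonicity then yields
\begin{equation*}
N'/(ra)\le(M/R_0^3)(3N_R-2N_c).
\end{equation*}
Also $r^2N'/a\le M$, since its derivative $4\pi r^2Na(\rho+3P)$ is nonnegative. We integrate the first bound on $N'$ over $r<R_0$ and the second over $r>R_0$. This gives $1-N_c\le(1-N_0)(1+3N_R/2-N_c)$, that is,
\begin{equation}\label{Nc}
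N_c\ge1-\frac{3N_R(1-N_0)}{2N_0}.
\end{equation}

\section{Equation of state and stellar model}\label{sec:eos}

The inequality (\ref{lower}) is not tied to a particular EoS. To evaluate it we use the nucleonic star of Gusakov, Yakovlev and Gnedin \cite{GYG}, for which both the mode and its damping have been published. All our numbers follow from theirs by arithmetic. The star has
\begin{gather*}
M=1.4\,M_\odot,\qquad R=12.17\ {\rm km},\\
\rho_c=9.26\times10^{14}\ {\rm g/cm^3},\qquad \omega_0=1.705\times10^4\ {\rm s^{-1}}.
\end{gather*}
These values give $2M/R=0.340$, $N_R=0.8126$, $R_0=8.953$~km and $N_0=0.7336$. Equation~(\ref{Nc}) then gives $N_c\ge0.557$.

We make three allowances in applying our formulas to this star.
\begin{itemize}
\item The published frequency assumes frozen composition, whereas our fluid is barotropic, as in \cite{MRK}. A barotropic fluid is slightly softer, so we allow any $\omega_0$ from $1.4\times10^4$ to $1.705\times10^4\ {\rm s^{-1}}$. Then $z\ge0.969$ and $x\le2.89$, so (\ref{C2}) holds.
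\item The published fundamental mode is close to homologous. We assume only $\beta\ge1/3$.
\item Condition (\ref{C1}) is automatic for $h\le1.118$. Since $h_c\le1.46$, it holds at higher densities if $v^2\ge0.14$ there. We assume this, as is usual for nucleonic matter above about twice nuclear density.
\end{itemize}

For a small central amplitude $\epsilon=\xi/r$, Eq.~(44) of \cite{GYG} gives the mode energy and the shear and bulk dissipation rates. In cgs units,
\begin{gather*}
E=1.81\times10^{53}\,\omega_4^2\epsilon^2,\\
\dot E_{\rm s}=-4.75\times10^{42}\,\omega_4^2\epsilon^2\,T_9^{-2},\qquad
\dot E_{\rm b}=-3.27\times10^{45}\,\epsilon^2\,T_9^{6}.
\end{gather*}
Here $\omega_4=\omega_0/10^4\,{\rm s^{-1}}$, and $T_9$ is the redshifted internal temperature in units of $10^9$~K. The amplitude damping rate $|\dot E|/2E$ is
\begin{equation}\label{tau}
\tau^{-1}=\big(1.3\times10^{-11}\,T_9^{-2}+3.1\times10^{-9}\,T_9^6\big)\ {\rm s^{-1}} .
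\end{equation}
Thus $\tau\ge3\times10^8$~s for all temperatures between $10^8$ and $10^9$~K.

Young neutron stars spend thousands of years in this temperature range. Equation~(\ref{tau}) neglects rotation and magnetic fields, so a suitable example is 1E~1207.4--5209. It has a spin period of $0.424$~s, a dipole field below $3.3\times10^{11}$~G and an age of about $7$~kyr \cite{GH}. Its thermal luminosity indicates an internal temperature of order $10^8$~K.

\section{Results and discussions}\label{sec:results}

For this star, $M/R^2=4184\ {\rm s^{-1}}$ and $\bar\rho=3.31\times10^{35}\,\mathrm{dyne/cm^2}$. The remaining factors in (\ref{lower}) satisfy
\begin{equation*}
\frac{N_c^2}{N_R^3}\ge0.578,\quad z\mathcal T\ge0.25,\quad F(j_0+F)\ge0.176 .
\end{equation*}
With $\beta\ge1/3$, we obtain
\begin{equation}\label{num}
\gamma\ge\frac{5\times10^{36}\,\mathrm{dyne/cm^2}}{\lambda}\ {\rm s^{-1}} .
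\end{equation}
At the previous limit, $\lambda=2\times10^{37}\,\mathrm{dyne/cm^2}$, this corresponds to an $e$-folding time of at most $4$~s.

Weak driving and weak damping add, so the net growth rate is $\gamma-1/\tau$. The star is linearly stable only if $\gamma\tau\le1$, which requires
\begin{equation}\label{general}
\lambda\ge5\times10^{36}\,(\tau/1\,{\rm s})\ \mathrm{dyne/cm^2}.
\end{equation}
With the damping time (\ref{tau}), we find
\begin{equation}\label{main}
\boxed{\lambda>10^{45}\ \mathrm{dyne/cm^2}.}
\end{equation}
For smaller tensions the net $e$-folding time is below $20$ years, much less than the age of the star. The bound exceeds that of \cite{MRK} by a factor $5\times10^7$. It exceeds the value of \cite{Chak}, obtained with a different closure, by more than $10^5$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
Damping & $\tau$ (s) & $\lambda_{\min}$ (dyne/cm$^2$)\\
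\hline
Eq.~(\ref{tau}) & $3\times10^8$ & $1.5\times10^{45}$\\
100 times faster & $3\times10^6$ & $1.5\times10^{43}$\\
Within one day & $8.6\times10^4$ & $4\times10^{41}$
\end{tabular}
\end{ruledtabular}
\caption{Lower bound (\ref{general}) for different damping times.}
\label{tab}
\end{table}

The damping time is the least certain input. Equation~(\ref{tau}) includes electron shear viscosity and modified Urca reactions. Neutron viscosity adds to it, and superfluidity can shorten $\tau$ considerably near mode resonances \cite{GKCG}. Hyperons or quarks may shorten it further. Table~\ref{tab} shows the effect of stronger damping. Any young canonical star with $\tau$ above half an hour already improves on both \cite{MRK} and \cite{Chak}.

The tension is universal, so (\ref{main}) also applies to heavy stars. By (\ref{eff}) and (\ref{u}), the corrections to their structure are of relative order $\rho/\lambda$. This is only $10^{-8}$ even at $\rho=10^{37}\,\mathrm{dyne/cm^2}$. The model therefore cannot raise the maximum mass of ordinary neutron stars to that of the GW190814 secondary. The tensions used for this purpose in \cite{MRK} are too small by at least seven orders of magnitude.

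Two further limitations should be stated. First, (\ref{gamma}) is a first-order result, and we have not calculated the constant in its $O(\lambda^{-2})$ remainder. The expansion parameter $\rho_c/\lambda$ is below $10^{-9}$ at the new bound and $0.04$ at the old one. In excluding the whole interval between them, we rely on first-order theory throughout it. Our criterion is linear stability, and we have not studied nonlinear saturation.

Second, the result concerns the model with zero dark pressure, extended to time-dependent perturbations. A five-dimensional solution with a regular bulk has anisotropic Weyl stress and a non-Schwarzschild exterior \cite{GT}, and we do not claim that it is unstable. For that solution, laboratory limits of about $0.1$~mm on the bulk curvature radius give $\lambda\gtrsim10^{52}\,\mathrm{dyne/cm^2}$ \cite{MK}. We do not improve this limit. It rests on a correction to the vacuum Newtonian potential, which the model studied here sets to zero.

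\section{Conclusions}\label{sec:concl}

We derived the radial pulsation equations for braneworld stars with vanishing dark pressure. The compression of the matter drives waves of dark radiation, and their reaction on the star is given by Eq.~(\ref{gamma}). Under conditions (\ref{C1}) and (\ref{C2}), the reaction amplifies the fundamental mode. Stars on the ordinary branch, previously assumed to be stable, then need dissipation to remain at rest.

For a canonical nucleonic star with the published viscous damping, stability requires $\lambda>10^{45}\,\mathrm{dyne/cm^2}$, in place of $2\times10^{37}\,\mathrm{dyne/cm^2}$. At such tensions the model leaves no measurable trace in neutron star masses, radii or tidal deformabilities, and it does not explain the secondary of GW190814.

\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 4690 (1999).
\bibitem{SMS} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D \textbf{62}, 024012 (2000).
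\bibitem{Maartens} R. Maartens, Phys. Rev. D \textbf{62}, 084023 (2000).
\bibitem{GM} C. Germani and R. Maartens, Phys. Rev. D \textbf{64}, 124010 (2001).
\bibitem{LA} G. Lugones and J. D. V. Arba\~nil, Phys. Rev. D \textbf{95}, 064022 (2017).
\bibitem{MRK} M. Murshid, N. Rahman and M. Kalam, arXiv:2501.10730.
\bibitem{GW190814} R. Abbott et al., Astrophys. J. Lett. \textbf{896}, L44 (2020).
\bibitem{Chak} K. Chakravarti, S. Chakraborty, K. S. Phukon, S. Bose and S. SenGupta, arXiv:1903.10159.
\bibitem{Santos} S. I. dos Santos J\'unior, R. C. R. de Lima and P. H. R. S. Moraes, arXiv:2607.09836.
\bibitem{CFS} S. Chandrasekhar, Phys. Rev. Lett. \textbf{24}, 611 (1970); L. Lindblom and S. Detweiler, Astrophys. J. \textbf{211}, 565 (1977); J. L. Friedman and B. F. Schutz, Astrophys. J. \textbf{222}, 281 (1978).
\bibitem{Chandra} S. Chandrasekhar, Astrophys. J. \textbf{140}, 417 (1964).
\bibitem{BGM} M. Bruni, C. Germani and R. Maartens, Phys. Rev. Lett. \textbf{87}, 231302 (2001).
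\bibitem{Buchdahl} H. A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{GYG} M. E. Gusakov, D. G. Yakovlev and O. Y. Gnedin, Mon. Not. R. Astron. Soc. \textbf{361}, 1415 (2005), arXiv:astro-ph/0502583.
\bibitem{GH} E. V. Gotthelf and J. P. Halpern, arXiv:0711.1554.
\bibitem{GKCG} M. E. Gusakov, E. M. Kantor, A. I. Chugunov and L. Gualtieri, arXiv:1211.2452.
\bibitem{GT} J. Garriga and T. Tanaka, Phys. Rev. Lett. \textbf{84}, 2778 (2000).
\bibitem{MK} R. Maartens and K. Koyama, Living Rev. Relativ. \textbf{13}, 5 (2010).
\end{thebibliography}

\end{document}
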